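\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}[theorem]{Case}

\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\setup}{\par\medskip\noindent\textbf{Set-up:} }
\newcommand{\defn}{\par\medskip\noindent\textbf{Definition:} }

\title{Limits of ramification points and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{EH1} Eisenbud and Harris showed how to follow a linear system, with its ramification points, along a degeneration to a curve of compact type. In \cite[p.~499]{EH2} they raised the problem of finding the limits of Weierstrass points on the remaining stable curves. Esteves \cite[Thm.~7]{E1} gave an answer valid for any linear system on a regular smoothing of any nodal curve. He attached to each component $C_i$ a linear system of the same projective dimension $r$ as the given one, and to each pair of components an integer $l_{ij}$. He then proved that the limit of the ramification divisors is, as a cycle, the sum of the ramification divisors on the components plus $(r-l_{ij})(r+1)$ times each point of $C_i\cap C_j$. This note gives a shorter and more elementary proof of his theorem (Theorem~\ref{main}).

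The proof in \cite{E1} extends the Wronskian across all the nodes by means of the relative dualizing sheaf, and compares that sheaf with the dualizing sheaves of the components. It then relates the vertical multiplicities of two such Wronskians through isomorphisms of invertible sheaves on the whole surface. It is preceded by a descent argument, which constructs the systems on the components, and by two propositions about them. Esteves gave a proof also in the lecture notes \cite{E2} (of which I have seen only the opening), and later found a general formula for limits of Cartier divisors \cite{E3}. Amini \cite[\S3]{A} described the reduction of Weierstrass divisors by applying to the Wronskian the slope formula for Berkovich curves.

Our argument takes place in one local ring. Near a point of $C_i\cap C_j$ the family is given by $xy=\pi$. We use the ordinary Wronskian in the variable $y$ for one component, and that in the variable $x$ for the other. By the chain rule their quotient is a constant times
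$$
y^{(r-l_{ij})(r+1)},
$$
and the theorem follows on comparing the exponents of $x$ and $y$. A dualizing sheaf is needed only where a component crosses itself, and there it is already part of the statement. The descent argument is replaced by a closed formula (Proposition~\ref{assoc}), which also computes $l_{ij}$. The local argument applies as well to singular total spaces, with no need to resolve them (Case~\ref{sing}).

\section{Extending linear systems}

\setup Let $R$ be a discrete valuation ring with parameter $\pi$, fraction field $K$ and residue field $k$. Let $s$ and $\eta$ be the closed and generic points of $S:=\operatorname{Spec}R$. Let $C$ be a regular scheme, flat and projective over $S$, such that $C(\eta)$ is a geometrically integral curve and $C(s)$ is a reduced nodal curve, with components $C_1,\dots,C_t$. The curve $C(s)$ is then connected. A divisor supported in $C(s)$ is called \emph{vertical}. Fix an invertible sheaf $L_\eta$ of degree $d$ on $C(\eta)$ and a subspace $V_\eta\subseteq H^0(C(\eta),L_\eta)$ of dimension $r+1\geq1$.
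\medskip

As $C$ is regular, $L_\eta$ extends to an invertible sheaf $\cL$ on $C$, which we fix. The \emph{extensions} of $L_\eta$ are the sheaves $\cL(E)$ with $E$ vertical. An isomorphism between two of them is multiplication by an element of $K^*$. So it preserves $V_\eta$, and $\cL(E)\cong\cL(E')$ exactly when $E-E'$ is a multiple of $C(s)$. For an extension $\cI$, put
$$
V_\cI:=V_\eta\cap H^0(C,\cI),\qquad V_\cI(s):=V_\cI/\pi V_\cI .
$$
The $R$-module $V_\cI$ is free, and its bases are $K$-bases of $V_\eta$.

\defn An extension $\cI$ is \emph{adapted to $C_i$} if the restriction map $V_\cI(s)\to H^0(C_i,\cI|_{C_i})$ is injective. Let $\cI_i$ and $\cI_j$ be adapted to $C_i$ and $C_j$, where $i\neq j$. There is a unique vertical divisor $E$, with coefficient $0$ at $C_i$, such that $\cI_i\cong\cI_j(E)$. The coefficient of $C_j$ in $E$ is the \emph{connecting number} of $\cI_i$ and $\cI_j$.
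\medskip

The proof of Theorem~\ref{main} uses only this definition. The rest of the section shows that adapted extensions exist, and identifies those chosen in \cite{E1}. For non-zero $\sigma\in V_\eta$, let $v_i(\sigma)$ be the order along $C_i$ of $\sigma$, viewed as a rational section of $\cL$.

\begin{lemma}\label{finite}
Each function $v_j-v_i$ takes finitely many values on $V_\eta\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $\operatorname{div}(\sigma)=H_\sigma+\sum v_i(\sigma)C_i$, so that $H_\sigma$ is effective and has no vertical component. The integers $H_\sigma\cdot C_i$ are non-negative and add up to $d$, so there are finitely many possibilities for them. Suppose they are the same for $\sigma$ and $\sigma'$. Put $n_i:=v_i(\sigma)-v_i(\sigma')$ and $E:=\sum n_iC_i$. Then $E\cdot C_i=0$ for all $i$. As $C(s)\cdot C_i=0$ too,
$$
0=-E\cdot E=\sum_{i<j}(n_i-n_j)^2\,C_i\cdot C_j .
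$$
Since $C(s)$ is connected, the $n_i$ are all equal. Thus $v_j-v_i$ has the same value at $\sigma$ and $\sigma'$.
\end{proof}

\begin{proposition}\label{assoc}
Let $m_{ij}$ be the minimum of $v_j-v_i$ on $V_\eta\setminus\{0\}$, and put
$$
\cL_i:=\cL\Bigl(-\sum_j m_{ij}C_j\Bigr).
$$
Up to isomorphism, the extensions adapted to $C_i$ are the sheaves $\cL_i(D)$ with $D$ vertical, effective and not containing $C_i$. For every such $D$ we have $V_{\cL_i(D)}=V_{\cL_i}$.
\end{proposition}

\begin{proof}
Each extension is isomorphic to exactly one $\cI=\cL(-\sum n_jC_j)$ with $n_i=0$. Put $\nu:=\min_j(v_j-n_j)$. A non-zero $\sigma\in V_\eta$ lies in $V_\cI\setminus\pi V_\cI$ if and only if $\nu(\sigma)=0$, and then its restriction to $C_i$ is non-zero if and only if $v_i(\sigma)=0$. Multiplication by $\pi$ raises both $\nu$ and $v_i$ by $1$. Hence $\cI$ is adapted to $C_i$ if and only if $\nu=v_i$, that is, if and only if $n_j\leq m_{ij}$ for all $j$. In that case $V_\cI$ is cut out of $V_\eta$ by the condition $v_i\geq0$, whatever the $n_j$ are.
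\end{proof}

\begin{remark}
By Proposition~\ref{assoc}, $\cL_i$ is the unique smallest extension adapted to $C_i$. It is therefore the extension \emph{associated to $C_i$} in \cite[Thm.~1]{E1}, which was also found by Ran (see \cite[Remark~3]{E1}). The connecting number of $\cL_i$ and $\cL_j$ is
\begin{equation}
-m_{ji}-m_{ij}=\max(v_j-v_i)-\min(v_j-v_i).\tag{3.1}
\end{equation}
The idea of reducing $V_\eta$ to a component by means of the valuation of that component alone is familiar from Amini and Baker \cite[\S4]{AB}.
\end{remark}

\section{Ramification weights}

\setup In the rest of the note $k$ has characteristic $0$. In particular, $C(\eta)$ is smooth.
\medskip

For a derivation $\partial$ of a field and a row $f=(f_0,\dots,f_r)$ of elements of that field, put $W(\partial,f):=\det(\partial^hf_m)_{0\leq h,m\leq r}$. The following rule is classical.

\begin{lemma}\label{chain}
If $\lambda,\mu$ are elements of the field and $T$ is a square matrix of size $r+1$ whose entries are killed by $\partial$, then
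$$
W(\lambda\partial,\mu fT)=\lambda^{r(r+1)/2}\,\mu^{r+1}\det(T)\,W(\partial,f).
$$
\end{lemma}

\begin{proof}
The operator $(\lambda\partial)^h\circ\mu$ equals $\lambda^h\mu\,\partial^h$ plus terms of lower order. So the Wronskian matrix is multiplied on the right by $T$, and on the left by a triangular matrix with diagonal $\mu,\lambda\mu,\dots,\lambda^r\mu$.
\end{proof}

Recall the definition of the \emph{ramification subscheme} of a linear system on an integral nodal curve (see \cite[\S\S2.3, 4.1]{EN}). Its local equation is $W(\partial,f)$, where $f$ expresses a basis of the system in terms of a local generator of the invertible sheaf, and $\partial$ is the derivation dual to a local generator of the dualizing sheaf. At a smooth point, $\partial$ is simply a generator of the tangent sheaf. On a geometrically integral curve in characteristic $0$ this subscheme is finite, as linearly independent functions have a non-zero Wronskian \cite[\S2.4]{EN}. The \emph{weight} of a point in a finite scheme is the length of the local ring there.

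\setup Let $Z\subset C$ be the schematic closure of the ramification subscheme of $(V_\eta,L_\eta)$. It is an effective Cartier divisor with no vertical component. For each $i$, choose an extension $\cI_i$ adapted to $C_i$, and let $Z_i\subseteq C_i$ be the ramification subscheme of $(V_{\cI_i}(s),\cI_i|_{C_i})$. Let $l_{ij}$ be the connecting number of $\cI_i$ and $\cI_j$. Denote by $w_q$ and $w_q^i$ the weights of a point $q$ in $Z(s)$ and in $Z_i$.
\medskip

To speak of $w^i_q$ presupposes, here as in \cite{E1}, that $Z_i\neq C_i$. This is automatic when $C_i$ is geometrically integral. The choice $\cI_i=\cL_i$ in the theorem below gives \cite[Thm.~7]{E1}. The freedom to choose other extensions appears already in \cite[\S2.4]{CEG}.

\begin{theorem}[Esteves]\label{main}
Let $q$ be a closed point of $C(s)$.
\begin{enumerate}
\item If $C_i$ is the only component through $q$, then $w_q=w_q^i$.
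\item If $q\in C_i\cap C_j$ with $i\neq j$, then
$$
w_q=w_q^i+w_q^j+(r-l_{ij})(r+1).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A:=\cO_{C,q}$, and let $z\in A$ be an equation of $Z$. It is divisible by no prime factor of $\pi$. Let $f\in A^{r+1}$ express an $R$-basis of $V_{\cI_i}$ in terms of a generator $\tau$ of $\cI_i$ at $q$. If $\partial$ generates the $K$-derivations of $A[1/\pi]$, then both $W(\partial,f)$ and $z$ are equations of $Z(\eta)$ in that ring. Hence
\begin{equation}
W(\partial,f)/z\ \text{ is a unit of }A[1/\pi].\tag{5.1}
\end{equation}
Such a unit is a unit of $A$ times integer powers of the prime factors of $\pi$.

\smallskip
(1) Here $\pi$ is prime in $A$. Let $\partial$ be the $R$-derivation of $A$ dual to a generator of the relative dualizing sheaf. (This invertible sheaf receives a canonical map from $\Omega^1_{C/S}$, bijective at smooth points and compatible with passage to the fibres \cite[\S6.4]{L}.) Then $W(\partial,f)$ lies in $A$, and its reduction modulo $\pi$ is an equation of $Z_i$, hence is non-zero. By (5.1), $W(\partial,f)$ is a unit of $A$ times $z$. So $Z(s)=Z_i$ near $q$.

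\smallskip
(2) Choose equations $x$ of $C_i$ and $y$ of $C_j$ with $xy=\pi$. Since $q$ is a node, they generate the maximal ideal of $A$. So $dx$ and $dy$ generate $\Omega^1_{A/R}$, and $y\,dx+x\,dy=0$. Over $A[1/y]$, where the family is smooth, $dy$ is therefore a basis of the differentials. Thus $d/dy$ is an $R$-derivation of $A[1/y]$. Modulo $\pi$ it becomes differentiation on $C_i$ with respect to $y$, which is a local parameter of $C_i$ at $q$. Consequently
$$
F:=W(d/dy,f)
$$
lies in $A[1/y]$, and $F|_{C_i}$ is an equation of $Z_i$ at $q$. In particular, $F$ has neither a zero nor a pole along $C_i$.

We may assume that $\cI_i=\cI_j(l_{ij}C_j)$ near $q$, so that $y^{l_{ij}}\tau$ generates $\cI_j$. Let $g\in A^{r+1}$ express an $R$-basis of $V_{\cI_j}$ in terms of this generator, and put $G:=W(d/dx,g)$. What was said of $F$ and $C_i$ holds for $G$ and $C_j$. By (5.1),
\begin{equation}
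F=u\,y^az\qquad\text{and}\qquad G=u'x^bz\tag{5.2}
\end{equation}
for integers $a,b$ and units $u,u'$ of $A$. Restrict the first equality to $C_i$ and the second to $C_j$. As $x$ is not a zero-divisor modulo $z$, we get
\begin{equation}
\begin{aligned}
w_q=\len A/(z,xy)&=\len A/(z,x)+\len A/(z,y)\\
&=(w_q^i-a)+(w_q^j-b).
\end{aligned}\tag{5.3}
\end{equation}

Now $f$ and $g$ both come from $K$-bases of $V_\eta$, so $g=y^{-l_{ij}}fT$ with $T\in\mathrm{GL}_{r+1}(K)$. Also $d/dx=-\pi^{-1}y^2\,d/dy$. Lemma~\ref{chain} gives
\begin{equation}
G=c\,y^{e}F,\qquad\text{where }c\in K^*\text{ and }e:=(r-l_{ij})(r+1).\tag{5.4}
\end{equation}
By (5.2), $c$ is a unit of $A$ times $x^by^{-a-e}$. But every element of $K^*$ is a unit times a power of $\pi=xy$. Hence $b=-a-e$, and (5.3) reads $w_q=w_q^i+w_q^j+e$.
\end{proof}

\begin{remark}
The argument for item~1 and the splitting of the length in (5.3) are as in \cite{E1}. The saving is in (5.4). It does the work of both the comparison of dualizing sheaves \cite[(7.1)]{E1} and the global comparison \cite[(7.4)--(7.6)]{E1}, which supply the terms $r(r+1)$ and $-l_{ij}(r+1)$ separately. Our $a$ and $b$ are two of the vertical multiplicities of \cite{E1}, each diminished by $r(r+1)/2$. In the language of \cite{A}, the computation (5.3) is an elementary counterpart of the slope formula on the annulus above $q$.
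\end{remark}

\section{Cases}

In this section $k$ is algebraically closed.

\begin{case}[Singular total spaces]\label{sing}
Keep $C(\eta)$ smooth, but let $C$ be singular. The completed local ring at $q\in C_i\cap C_j$ is then of the form $\widehat R[[x,y]]/(xy-\pi^n)$. The ring $A=\cO_{C,q}$ is normal, and $nC_i$ and $nC_j$ are Cartier at $q$, as one sees after completion. So we may take for $x$ and $y$ their equations in $A$. Let $\cI_i$ and $\cI_j$ be invertible extensions adapted to $C_i$ and $C_j$, with $\cI_i=\cI_j(l\,nC_j)$ near $q$ for an integer $l$. We claim that
$$
w_q=w_q^i+w_q^j+e,\qquad\text{where }e:=(r-l)(r+1).
$$

Define $F$ and $G$ as before. Since $d/dx=-\pi^{-n}y^2\,d/dy$, we still have $G=c\,y^eF$ with $c\in K^*$. On $\operatorname{Spec}A$ the Weil divisors of $F$ and $G$ are $Z+aC_j$ and $Z+bC_i$ for certain integers $a,b$. As $c$ has the same order along $C_i$ and $C_j$, we get $b=-a-ne$. The function $z:=F^n/y^a$ has divisor $nZ$. So it lies in $A$, and is a unit times $G^n/x^b$. Therefore
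$$
nw_q=\len A/(z,\pi)=\ord_q(z|_{C_i})+\ord_q(z|_{C_j})=(nw^i_q-a)+(nw^j_q-b),
$$
which proves the claim. The first two equalities use the following fact \cite[Lemma~A.2.7]{F}: in a one-dimensional Noetherian local ring, the colength of a non-zero-divisor is the sum of its colengths on the reduced irreducible components, weighted by their multiplicities. It is applied to $\pi$ in $\cO_{Z,q}$ and in $A/(z)$, and to $z$ in $A/(\pi)$.

For the canonical system, Esteves and Medeiros \cite[Thm.~2.8]{EM} treated singular total spaces by resolving them and applying the Pl\"ucker formula along the exceptional chains.
\end{case}

\begin{case}[Plane curves]
We recompute the example of \cite[Case~11]{E1}. Let $C\subset\mathbf P^2_R$ be given by $X_0Q+\pi P=0$, where $Q$ and $P$ are forms of degrees $d-1\geq2$ and $d$. Assume that $C$ is as in Section~2 and that $Q$ is irreducible modulo $\pi$. Let $C_1$ be the component $Q=0$ and $C_2$ the line $X_0=0$. Take $\cL=\cO_C(1)$, and let $V_\eta$ consist of the linear forms $\sigma=\sum\alpha_hX_h$.

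The sections $X_0,X_1,X_2$ are independent on $C_1$. As $C$ is regular, $P$ does not vanish on $C_1\cap C_2$. So $X_0/\pi=-P/Q$ restricts to a rational section on $C_2$ with poles, and is thus independent of $X_1,X_2$ there. Writing $v$ for the valuation of $K$, we obtain
\begin{align*}
v_1(\sigma)&=\min\{v(\alpha_0),v(\alpha_1),v(\alpha_2)\},\\
v_2(\sigma)&=\min\{v(\alpha_0)+1,v(\alpha_1),v(\alpha_2)\}.
\end{align*}
So $v_2-v_1$ takes the values $0$ and $1$. By Proposition~\ref{assoc} and (3.1), we have $\cL_1=\cL$, $\cL_2=\cL(C_1)$ and $l_{12}=1$. Theorem~\ref{main} gives the equality of cycles
$$
[Z(s)]=[Z_1]+[Z_2]+3\,[C_1\cap C_2],
$$
where $Z_1$ is the ramification subscheme of the system of lines on $C_1$, and $Z_2$ is that of the system spanned by $P$, $X_1Q$ and $X_2Q$ on $C_2$.
\end{case}

\end{document}
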